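\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mcS}{\mathscr S_0}
\newcommand{\mcF}{\mathscr F}
\newcommand{\mcL}{\mathcal L}
\newcommand{\Rot}{\mathcal R}
\newcommand{\f}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{Radial defects in the two-dimensional Landau-de Gennes theory with several elastic constants -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Kitavtsev, Robbins, Slastikov and Zarnescu: outside the one-constant approximation, the Landau-de Gennes energy on a disk has $k$-radially symmetric critical points only for $k=2$, and these are described by five ordinary differential equations. For $k\neq2$ we never evaluate the elastic operator on a radial ansatz. Rotating the equation shows that a symmetric solution must be a polynomial, and a comparison of degrees shows that it is constant. For $k=2$ the equations are read off from three matrices in the polar frame.
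\end{abstract}

\section{Introduction}

The Landau-de Gennes theory \cite{dG} describes the orientational order of a nematic liquid crystal by a field of symmetric traceless matrices, called $Q$-tensors. Defects appear in it as smooth cores of finite energy. The basic planar example is a defect of index $k/2$ at the centre of a disk, and the first question about it is whether the core can have the rotational symmetry of the boundary data.

\subsection{Isotropy and radial symmetry}

With a single elastic constant, the energy is invariant under separate rotations of the domain and of the order parameter. Radial solutions then exist for every $k$; their profiles, stability and multiplicity are studied in \cite{DRSZ,INSZ1,INSZ2,INSZ3}. With several elastic constants, only joint rotations remain. Kitavtsev, Robbins, Slastikov and Zarnescu \cite[Theorem 1.7]{KRSZ} showed that this singles out $k=2$.

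The anisotropic Ginzburg-Landau equation behaves similarly: among the vortices $f(r)e^{id\f}$, only those with $d=1$ persist. This observation is due to Clerc, Vidal-Henriquez, Davila and Kowalczyk \cite{Clerc}; see also \cite{LZ}, where the anisotropic term is written with complex derivatives. Kowalczyk, Lamy and Smyrnelis \cite[Section 2]{KLS} determine the equivariant classes compatible with that equation by comparing the rotations of domain and target. The same comparison is our starting point.

\subsection{Formulation of the problem and main result}

Let $\mcS$ be the space of real symmetric traceless $3\times3$ matrices, with scalar product $P\cdot Q=\tr(PQ)$. Let $B_R\subset\RR^2$ be the disk of radius $R$ about the origin. We identify $x\in B_R$ with $z=x_1+ix_2=re^{i\f}$, put $\nabla=(\partial_1,\partial_2,0)$, and sum over repeated Cartesian indices. For $Q\in H^1(B_R;\mcS)$ the energy is
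\begin{gather*}
\mcF[Q]=\int_{B_R}\Big[\frac L2|\nabla Q|^2+M\,\partial_lQ_{ij}\,\partial_jQ_{il}+f_B(Q)\Big]dx,\\
f_B(Q)=-\frac{a^2}2|Q|^2-\frac{b^2}3\tr(Q^3)+\frac{c^2}4|Q|^4,
\end{gather*}
where $a^2,b^2\ge0$ and $c^2>0$. Given $k\in\ZZ\setminus\{0\}$, set
\[
n=\big(\cos\tfrac{k\f}2,\sin\tfrac{k\f}2,0\big),\qquad
m=\big(-\sin\tfrac{k\f}2,\cos\tfrac{k\f}2,0\big).
\]
The boundary condition is
\begin{equation}\label{BC}
Q=s_+\Big(n\otimes n-\frac13I\Big)\ \text{ on }\partial B_R,
\qquad s_+=\frac{b^2+\sqrt{b^4+24a^2c^2}}{4c^2}.
\end{equation}
Critical points, with respect to variations in $H^1_0$, are the weak solutions of
\begin{equation}\label{EL}
L\Delta Q+M\mcL Q=N(Q):=-a^2Q-b^2\Big(Q^2-\frac13|Q|^2I\Big)+c^2|Q|^2Q,
\end{equation}
where
\[
(\mcL Q)_{ij}=\partial_i\partial_lQ_{jl}+\partial_j\partial_lQ_{il}-\tfrac23\,\partial_l\partial_hQ_{lh}\,\delta_{ij}.
\]
In other words, $\mcL=\sigma(\nabla)$ with
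\begin{equation}\label{symbol}
\sigma(\xi)P=\xi\otimes P\xi+P\xi\otimes\xi-\tfrac23(\xi\cdot P\xi)I.
\end{equation}
We also use \eqref{symbol} for complex $\xi$ and $P$, with the bilinear dot product.

\begin{definition}
Let $\Rot(\theta)$ be the rotation about $e_3$ through the angle $\theta$, and let
\[
(T_\psi Q)(z)=\Rot(k\psi/2)^t\,Q(e^{i\psi}z)\,\Rot(k\psi/2).
\]
A map $Q\in L^2(B_R;\mcS)$ is \emph{generally $k$-radially symmetric} if $T_\psi Q=Q$ for all $\psi\in\RR$.
\end{definition}

In \cite{KRSZ} this identity is required for almost every $x$ and $\psi$. The two definitions agree, since $\psi\mapsto T_\psi Q$ is continuous in $L^2$.

For $k=2$ we use the orthonormal basis of $\mcS$ from \cite{KRSZ}:
\begin{gather*}
E_0=\sqrt{\tfrac32}\big(e_3\otimes e_3-\tfrac13I\big),\qquad
E_1=\frac{n\otimes n-m\otimes m}{\sqrt2},\qquad
E_2=\frac{n\otimes m+m\otimes n}{\sqrt2},\\
E_3=\frac{n\otimes e_3+e_3\otimes n}{\sqrt2},\qquad
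E_4=\frac{m\otimes e_3+e_3\otimes m}{\sqrt2}.
\end{gather*}
We abbreviate $\Delta_\nu w=w''+w'/r-\nu^2w/r^2$.

\begin{theorem}[\cite{KRSZ}]\label{thm:main}
Let $k\in\ZZ\setminus\{0\}$, $L>0$, $M\ne0$ and $L+\frac43M>0$.
\begin{enumerate}
\item If $k\neq2$ and $s_+>0$, no critical point of $\mcF$ satisfying \eqref{BC} is generally $k$-radially symmetric.
\item Let $k=2$. A map $Q\in H^1(B_R;\mcS)$ is a generally $2$-radially symmetric critical point of $\mcF$ satisfying \eqref{BC} if and only if
\begin{equation}\label{ansatz}
Q=\sum_{i=0}^4w_i(r)E_i,
\end{equation}
where the functions $w_i\in C^\infty(0,R)$ solve, with $\rho=-a^2+c^2\sum_i w_i^2$,
\begin{equation}\label{ODE}
\begin{aligned}
\big(L+\tfrac M3\big)\Delta_0w_0-\tfrac M{\sqrt3}\big(w_1''+\tfrac3rw_1'\big)
&=\rho w_0-\tfrac{b^2}{\sqrt6}\big(w_0^2-w_1^2-w_2^2+\tfrac12w_3^2+\tfrac12w_4^2\big),\\
(L+M)\Delta_2w_1-\tfrac M{\sqrt3}\big(w_0''-\tfrac1rw_0'\big)
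&=\rho w_1+\tfrac{2b^2}{\sqrt6}w_0w_1-\tfrac{b^2}{2\sqrt2}(w_3^2-w_4^2),\\
(L+M)\Delta_2w_2&=\rho w_2+\tfrac{2b^2}{\sqrt6}w_0w_2-\tfrac{b^2}{\sqrt2}w_3w_4,\\
(L+M)\Delta_1w_3&=\rho w_3-\tfrac{b^2}{\sqrt6}w_0w_3-\tfrac{b^2}{\sqrt2}(w_1w_3+w_2w_4),\\
L\Delta_1w_4&=\rho w_4-\tfrac{b^2}{\sqrt6}w_0w_4-\tfrac{b^2}{\sqrt2}(w_2w_3-w_1w_4),
\end{aligned}
\end{equation}
together with
\begin{gather}
w_0'(0)=w_1(0)=w_2(0)=w_3(0)=w_4(0)=0,\label{BC0}\\
w_0(R)=-\tfrac{s_+}{\sqrt6},\qquad w_1(R)=\tfrac{s_+}{\sqrt2},\qquad w_2(R)=w_3(R)=w_4(R)=0.\label{BCR}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $s_+>0$ is tacit in \cite{KRSZ}. It fails only when $a=b=0$, and then $Q\equiv0$ is a symmetric critical point for every $k$. Proposition~\ref{prop:rigid} shows that for $k\ne2$ this is the only exception.
\end{remark}

The proof in \cite{KRSZ} starts from the representation of symmetric maps in \cite[Proposition 2.1]{INSZ1}, which depends on the parity of $k$. It then computes $\mcL(w_iE_i)$ for general $k$, entry by entry in an appendix, and finds the factors $\cos((k-2)\f)$ and $\sin((k-2)\f)$. We know of no other proof.

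Our argument for part 1 needs neither the representation nor this computation. It uses no basis, no distinction of parities and no ellipticity of \eqref{EL}. It also covers the case, not discussed in the arXiv version of \cite{KRSZ}, in which the coefficients of those factors vanish (see Remark~\ref{rem:affine}). Part 2 asserts an explicit system, so some calculation must remain. It becomes short because the frame $(n,m,e_3)$ is the polar frame when $k=2$.

The whole proof is in Section~\ref{sec:proof}. Section~\ref{sec:concl} comments on its scope. The Appendix contains two complements that are not used in the proof.

\section{Radially symmetric critical points}\label{sec:proof}

We treat the two parts of Theorem~\ref{thm:main} in turn. They are independent of each other.

\subsection{Case $k\neq2$}

If $s_+>0$, the boundary datum \eqref{BC} is not constant. Since $H^1(B_R)\subset L^3(B_R)$, part 1 follows from the next statement, which involves no boundary condition.

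\begin{proposition}\label{prop:rigid}
Let $k\neq2$, $L\in\RR$ and $M\neq0$. Every generally $k$-radially symmetric distributional solution $Q\in L^3(B_R;\mcS)$ of \eqref{EL} is constant.
\end{proposition}

\begin{proof}
Put $\ell=e_1-ie_2$, $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Then $\nabla=\ell\bar\partial+\bar\ell\partial$ and $\Rot(\theta)\ell=e^{i\theta}\ell$.

\medskip\noindent\emph{Step 1: $\bar\partial^2(Q\ell)=0$.}
The map $T_\psi$ commutes with $\Delta$ and with $N$. By \eqref{symbol}, $S^t(\sigma(\xi)P)S=\sigma(S^t\xi)(S^tPS)$ for every rotation $S$. Together with the chain rule, this gives
\[
T_\psi\big(\sigma(\nabla)Q\big)=\sigma\big(\Rot(\theta)\nabla\big)T_\psi Q,
\qquad\theta=\Big(1-\frac k2\Big)\psi .
\]
Apply $T_\psi$ to \eqref{EL} and subtract \eqref{EL}. As $T_\psi Q=Q$, $M\ne0$ and $k\ne2$, we obtain
\[
\sigma\big(e^{i\theta}\ell\bar\partial+e^{-i\theta}\bar\ell\partial\big)Q=\sigma(\nabla)Q
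\qquad\text{for every }\theta\in\RR.
\]
Since $\sigma$ is quadratic, the left side is a trigonometric polynomial in $\theta$ in which $e^{2i\theta}$ has coefficient $\sigma(\ell)\bar\partial^2Q$. This coefficient must vanish. With $v=\bar\partial^2(Q\ell)$, this reads
\[
\ell\otimes v+v\otimes\ell=\tfrac23(\ell\cdot v)I.
\]
The $(3,3)$ entry gives $\ell\cdot v=0$. The first row then gives $v+v_1\ell=0$, so $v_1=0$ and $v=0$.

\medskip\noindent\emph{Step 2: $Q$ is a polynomial in $x_1,x_2$.}
By Weyl's lemma, a distribution annihilated by $\bar\partial$ is holomorphic. Hence $h=\bar\partial(Q\ell)$ and $g=Q\ell-\bar zh$ are holomorphic, and we have the classical representation of a bianalytic function \cite{Balk},
\[
Q\ell=g+\bar zh=\sum_{j\ge0}(g_j+\bar zh_j)z^j,\qquad g_j,h_j\in\mathbb C^3.
\]
The real and imaginary parts of $Q\ell$ give the first two columns of $Q$. These determine $Q$ linearly, because $Q$ is symmetric and traceless. In particular $Q$ is continuous, and
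\[
Q(re^{i\f})=\Rot(k\f/2)\,Q(r)\,\Rot(k\f/2)^t\qquad\text{for all }\f\in\RR.
\]
The right side contains only the frequencies $0,\pm k/2,\pm k$. So for $j>|k|$ the coefficient of $e^{ij\f}$ in $Q\ell$, which is $r^j(g_j+r^2h_{j+1})$, vanishes for all $r$. Thus $g$ and $h$ are polynomials, and so is $Q$.

\medskip\noindent\emph{Step 3: $Q$ is constant.}
Suppose that $Q$ has degree $d\geq1$, with leading homogeneous part $Q_d\neq0$. The only term of degree $3d$ in \eqref{EL} is $c^2|Q_d|^2Q_d$, which is not zero. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:affine}
No argument about the elastic terms alone can prove part 1. For $k=\pm1$, the homogeneous extension of degree one of $n\otimes n-m\otimes m$ is linear in $x$. Hence
\[
Q=s_+\Big(\frac r{2R}\,(n\otimes n-m\otimes m)-\frac1{\sqrt6}E_0\Big)
\]
is affine, is generally $k$-radially symmetric, and satisfies \eqref{BC} and $\Delta Q=\mcL Q=0$. It is the bulk term that excludes such maps, as in Step 3.
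\end{remark}

\subsection{Case $k=2$}

We use the following standard interior estimate \cite[Chapter 4]{GM}. Let $\mathcal A$ be a second-order system with constant coefficients that satisfies the Legendre-Hadamard condition. If $u\in H^1_{\rm loc}$ and $\mathcal Au\in H^s_{\rm loc}$ for an integer $s\geq0$, then $u\in H^{s+2}_{\rm loc}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
\emph{Step 1: the equation in the polar frame.}
Let $Q$ have the form \eqref{ansatz} with $w_i\in C^\infty(0,R)$. We show that \eqref{EL} on $B_R\setminus\{0\}$ is exactly \eqref{ODE}. All matrices are written in the frame $(n,m,e_3)$. In this frame the traceless part of a symmetric matrix $X$ has coordinates
\begin{equation}\label{coord}
(X\cdot E_i)_{i=0}^4=\Big(\frac{2X_{33}-X_{11}-X_{22}}{\sqrt6},\ \frac{X_{11}-X_{22}}{\sqrt2},\ \sqrt2X_{12},\ \sqrt2X_{13},\ \sqrt2X_{23}\Big).
\end{equation}
We have $\nabla=n\,\partial_r+r^{-1}m\,\partial_\f$, $n_\f=m$ and $m_\f=-n$. Hence $\partial_\f$ maps $E_0,\dots,E_4$ to $0,2E_2,-2E_1,E_4,-E_3$, and $\Delta Q$ has coordinates
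\begin{equation}\label{lap}
(\Delta_0w_0,\ \Delta_2w_1,\ \Delta_2w_2,\ \Delta_1w_3,\ \Delta_1w_4).
\end{equation}
Set $t=w_0/\sqrt3$. The vector $V=\dv Q=Q_rn+r^{-1}Q_\f m$ is given by
\[
\sqrt2\,V=\alpha n+\beta m+\gamma e_3,\qquad
\alpha=w_1'+\frac{2w_1}r-t',\quad\beta=w_2'+\frac{2w_2}r,\quad\gamma=w_3'+\frac{w_3}r.
\]
Using $\nabla V=V_r\otimes n+r^{-1}V_\f\otimes m$, we have
\[
\sqrt2\,Q=\begin{pmatrix}w_1-t&w_2&w_3\\ w_2&-w_1-t&w_4\\ w_3&w_4&2t\end{pmatrix},
\qquad
\sqrt2\,\nabla V=\begin{pmatrix}\alpha'&-\beta/r&0\\ \beta'&\alpha/r&0\\ \gamma'&0&0\end{pmatrix}.
\]
Now $\mcL Q$ is the traceless part of $\nabla V+(\nabla V)^t$. By \eqref{coord} its coordinates are
\begin{multline*}
\Big(-\frac{\alpha'+\alpha/r}{\sqrt3},\ \alpha'-\frac\alpha r,\ \beta'-\frac\beta r,\ \gamma',\ 0\Big)\\
=\Big(\frac{\Delta_0w_0}3-\frac{w_1''+3w_1'/r}{\sqrt3},\ \ \Delta_2w_1-\frac{w_0''-w_0'/r}{\sqrt3},\ \ \Delta_2w_2,\ \ \Delta_1w_3,\ \ 0\Big).
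\end{multline*}
With \eqref{lap}, this gives the left sides of \eqref{ODE}. The right sides are $N(Q)\cdot E_i=\rho w_i-b^2Q^2\cdot E_i$. They follow by applying \eqref{coord} to the symmetric matrix
\[
Q^2=\frac12\begin{pmatrix}
(w_1-t)^2+w_2^2+w_3^2&w_3w_4-2tw_2&(t+w_1)w_3+w_2w_4\\
\ast&(w_1+t)^2+w_2^2+w_4^2&(t-w_1)w_4+w_2w_3\\
\ast&\ast&4t^2+w_3^2+w_4^2
\end{pmatrix}.
\]

\medskip\noindent\emph{Step 2: symmetry and boundary values.}
Since $E_i(\f+\psi)=\Rot(\psi)E_i(\f)\Rot(\psi)^t$, the map $T_\psi$ shifts the angular variable in each coordinate $Q\cdot E_i$. So $Q$ is generally $2$-radially symmetric if and only if it has the form \eqref{ansatz}. If such a $Q$ lies in $H^1$, then $w_i\in H^1(R/2,R)$ is continuous up to $R$. As $n\otimes n-\frac13I=\frac1{\sqrt2}E_1-\frac1{\sqrt6}E_0$, condition \eqref{BC} is then equivalent to \eqref{BCR}.

\medskip\noindent\emph{Step 3: necessity.}
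The eigenvalues of $P\in\mcS$, in any order, satisfy $|P|^2\ge\lambda_1^2+\frac12(\lambda_2+\lambda_3)^2=\frac32\lambda_1^2$. Hence $|P\xi|^2\le\frac23|P|^2|\xi|^2$ for real $\xi$, and
\begin{equation}\label{LH}
P\cdot\big(L|\xi|^2P+M\sigma(\xi)P\big)=L|\xi|^2|P|^2+2M|P\xi|^2\ge\mu|\xi|^2|P|^2,
\end{equation}
where $\mu=\min(L,L+\frac43M)>0$. This is the Legendre-Hadamard condition for $L\Delta+M\mcL$.

Let $Q$ be a symmetric critical point satisfying \eqref{BC}. Since $H^1\subset L^6$, we have $N(Q)\in L^2$ and so $Q\in H^2_{\rm loc}$. Since $H^s_{\rm loc}$ is an algebra for $s\ge2$, iteration gives $Q\in C^\infty(B_R)$. Thus $w_i\in C^\infty[0,R)$, and Steps 1 and 2 give \eqref{ODE} and \eqref{BCR}.

At the origin, $w_i(0)=Q(0)\cdot E_i(\f)$ for every $\f$. Averaging in $\f$ gives $w_i(0)=0$ for $i\ge1$. Finally, $w_0(|x_1|)=Q(x_1,0)\cdot E_0$ is differentiable at $x_1=0$, so $w_0'(0)=0$.

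\medskip\noindent\emph{Step 4: sufficiency.}
Let $Q\in H^1$ satisfy \eqref{ansatz}--\eqref{BCR}. By Steps 1 and 2, it is symmetric, satisfies \eqref{BC}, and solves \eqref{EL} away from the origin. The first variation of $\mcF$ at $Q$ is therefore a continuous functional on $H^1_0(B_R;\mcS)$ that vanishes on test functions supported in $B_R\setminus\{0\}$. These are dense, because a point in the plane has zero capacity. Hence $Q$ is a critical point.
\end{proof}

The evenness argument for $w_0'(0)=0$ and the capacity argument are those used for $M=0$ in \cite[Proposition 2.3]{INSZ1}.

\section{Conclusions and open problems}\label{sec:concl}

For $k\ne2$, the symmetry of a solution and the symmetry of the equation together force the linear constraint $\bar\partial^2(Q\ell)=0$. Steps 1 and 2 of Proposition~\ref{prop:rigid} use only the rotation invariance of the bulk potential, and Step 3 uses only its leading term. The conclusion therefore holds for $H^1$ solutions with any rotation-invariant polynomial potential of degree at least four whose leading form is positive on $\mcS\setminus\{0\}$. Sextic potentials of this kind are an example.

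A natural next case is that of elastic terms depending on both $Q$ and $\nabla Q$, which are needed to separate the splay and bend constants. The equation can still be rotated, but the resulting constraints are nonlinear. We do not know whether they again exclude every $k\ne2$.

\section{Appendix}

Throughout this section $k=2$, and $L$, $M$ are as in Theorem~\ref{thm:main}. Extending by zero and applying Plancherel's theorem to \eqref{LH}, we get
\begin{equation}\label{garding}
\int_{B_R}L|\nabla P|^2+2M\,\partial_lP_{ij}\,\partial_jP_{il}\ \ge\ \mu\int_{B_R}|\nabla P|^2
\qquad\text{for }P\in H^1_0(B_R;\mcS).
\end{equation}

\subsection{Existence of a radial solution}

It is also shown in \cite{KRSZ} that \eqref{ODE}--\eqref{BCR} has a solution. This follows from the symmetric criticality argument of Palais \cite{Palais}, without computing a reduced energy.

The polynomial $Q^0=s_+\big(\frac{r^2}{\sqrt2R^2}E_1-\frac1{\sqrt6}E_0\big)$ is symmetric and satisfies \eqref{BC}. The functional $J(P)=\mcF[Q^0+P]$ is $C^1$ on $H^1_0$. It is coercive and weakly lower semicontinuous, by \eqref{garding}, the lower bound on $f_B$ and Rellich's theorem. It therefore attains its minimum over the closed subspace $Y$ of symmetric maps at some $P$, and its gradient at $P$ is orthogonal to $Y$. The maps $T_\psi$ are isometries of $H^1_0$ that preserve $J$ and fix $P$, so this gradient also belongs to $Y$. Hence it vanishes, and $Q^0+P$ is a symmetric critical point.

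\subsection{Finiteness of the energy}

In the sufficiency half of part 2, the assumption $Q\in H^1$ holds automatically. Let $w_i\in C^\infty(0,R)\cap C[0,R]$ solve \eqref{ODE}, and define $Q$ by \eqref{ansatz}.

The matrix multiplying $w''$ in \eqref{ODE} has determinant $L^2(L+M)^2(L+\frac43M)>0$. Hence $|w''|\le C(1+|w'|)$ on $(R/2,R)$, and $w'$ is bounded there by Gronwall's lemma.

Near the origin, test \eqref{EL} with $\eta^2Q$, where $\eta\in C_c^\infty(B_R\setminus\{0\})$. The elastic form is symmetric and $Q$ is bounded, so \eqref{garding} with $P=\eta Q$ gives
\[
\mu\int|\nabla(\eta Q)|^2\le C\int\big(\eta^2+|\nabla\eta|^2\big).
\]
Take cut-offs $\eta_\varepsilon$ that vanish for $r<\varepsilon$, equal $1$ for $2\varepsilon<r<R/2$, and are bounded in $H^1$. Letting $\varepsilon\to0$ gives $Q\in H^1(B_{R/2})$.

\begin{thebibliography}{99}

\bibitem{Balk} M.~B. Balk, \emph{Polyanalytic Functions}, Akademie Verlag, Berlin, 1991.

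\bibitem{Clerc} M.~G. Clerc, E. Vidal-Henriquez, J.~D. Davila and M. Kowalczyk, Symmetry breaking of nematic umbilical defects through an amplitude equation, \emph{Phys. Rev. E} 90 (2014), 012507.

\bibitem{dG} P.~G. de Gennes and J. Prost, \emph{The Physics of Liquid Crystals}, 2nd ed., Oxford University Press, 1993.

\bibitem{DRSZ} G. Di Fratta, J.~M. Robbins, V. Slastikov and A. Zarnescu, Half-integer point defects in the $Q$-tensor theory of nematic liquid crystals, arXiv:1403.2566.

\bibitem{GM} M. Giaquinta and L. Martinazzi, \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Scuola Normale Superiore, Pisa, 2012.

\bibitem{INSZ1} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, Instability of point defects in a two-dimensional nematic liquid crystal model, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1131--1152.

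\bibitem{INSZ2} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, Stability of point defects of degree $\pm\frac12$ in a two-dimensional nematic liquid crystal model, arXiv:1601.02812.

\bibitem{INSZ3} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, Symmetry and multiplicity of solutions in a two-dimensional Landau-de Gennes model for liquid crystals, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 1421--1473.

\bibitem{KRSZ} G. Kitavtsev, J.~M. Robbins, V. Slastikov and A. Zarnescu, Liquid crystal defects in the Landau-de Gennes theory in two dimensions -- beyond the one-constant approximation, arXiv:1608.03139.

\bibitem{KLS} M. Kowalczyk, X. Lamy and P. Smyrnelis, Entire vortex solutions of negative degree for the anisotropic Ginzburg-Landau system, arXiv:2110.07651.

\bibitem{LZ} X. Lamy and A. Z\'u\~niga, On the stability of radial solutions to an anisotropic Ginzburg-Landau equation, arXiv:2106.16063.

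\bibitem{Palais} R.~S. Palais, The principle of symmetric criticality, \emph{Comm. Math. Phys.} 69 (1979), 19--30.

\end{thebibliography}

\end{document}
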